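\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\ls}{\lesssim}
\newcommand{\cs}{\mathcal S}
\newcommand{\ca}{\mathcal A}
\newcommand{\HL}{H_{\omega,L}(\rn)}
\newcommand{\tHL}{\widetilde H_{\omega,L}(\rn)}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\bf Sharp atomic characterizations of Orlicz-Hardy spaces
associated with divergence form elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

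\begin{abstract}
Let $L$ be a divergence form elliptic operator on $\rn$ with complex bounded
measurable coefficients and $\omega$ a concave Orlicz function with critical
lower type index $p_\omega^-$. It is shown that the Orlicz-Hardy space $\HL$ is
generated by compactly supported atoms $L^Mb$, with no assumption of
self-adjointness or of heat kernel bounds. The atomic and the molecular
characterizations of order $M$ hold, uniformly under dilations of the
coefficients, if and only if $2M+\sigma_L>n(1/p_\omega^--1/2)$, where $\sigma_L$
is the Morrey decay exponent of the solutions of $L^*u=0$. For $n\ge3$, they hold
for every $L$ if and only if $2M+1\ge n(1/p_\omega^--1/2)$. An atomic series may
converge to zero as a distribution and to a nonzero element of $\HL$. In
particular, the natural map $H^1_L(\rn)\to L^1(\rn)$ need not be injective, which
answers questions of Hofmann, Mayboroda and McIntosh and of Auscher, McIntosh and
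Morris. As an application, the exact range of $p\in(\frac n{n+1},1]$ for which
$\nabla L^{-1/2}$ characterizes $H^p_L(\rn)$ is determined for each $L$.
\end{abstract}

\section{Introduction}

By the theorems of Coifman \cite{co} and Latter \cite{la}, the Hardy space
$H^p(\rn)$, $p\in(0,1]$, is generated by compactly supported atoms, and the number
of vanishing moments that these atoms need is known exactly. The purpose of this
paper is to obtain both facts for the Hardy and Orlicz-Hardy spaces of an
arbitrary divergence form elliptic operator.

Let $A$ be a measurable complex $n\times n$ matrix function on $\rn$ such that,
for some $0<\lambda_A\le\Lambda_A<\infty$ and all $\xi,\zeta\in\mathbb C^n$,
\begin{equation}\label{ell}
\lambda_A|\xi|^2\le\operatorname{Re}\langle A\xi,\xi\rangle,\qquad
|\langle A\xi,\zeta\rangle|\le\Lambda_A|\xi||\zeta|,
\end{equation}
and let $L\equiv-\dv(A\nabla)$ be the associated operator in $L^2(\rn)$. For
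$f\in L^2(\rn)$, put
$$\cs_Lf(x)\equiv\left(\int_0^\infty\int_{B(x,t)}|t^2Le^{-t^2L}f(y)|^2
\frac{dy\,dt}{t^{n+1}}\right)^{1/2}.$$
Given an Orlicz function $\omega$, let $\tHL$ consist of all $f\in L^2(\rn)$ for
which
$$\|f\|_{\HL}\equiv\inf\left\{\lambda>0:\ \int_\rn
\omega\big(\cs_Lf(x)/\lambda\big)\,dx\le1\right\}$$
is finite, and let $\HL$ be its completion. When $\omega(t)=t^p$, this space is
written $H_L^p(\rn)$.

Hofmann and Mayboroda \cite{hm} characterized $H^1_L(\rn)$ by molecules $L^Mb$ of
order $M>n/4$. Jiang and Yang \cite[Theorem 5.1]{jy} introduced $\HL$ and
characterized it by molecules of order
\begin{equation}\label{old}
M>\frac n2\left(\frac1{p_\omega}-\frac12\right),
\end{equation}
where the indices $p_\omega\le p_\omega^-\le p_\omega^+$ of $\omega$ are recalled
in Section 2. Hofmann, Mayboroda and McIntosh \cite{hmm} obtained the same range
for $H^p_L(\rn)$. Molecular characterizations were later extended to
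Musielak-Orlicz functions \cite{bckyy} and to variable exponents \cite{yzz}.
Decompositions into \emph{compactly supported} atoms $L^Mb$ were obtained for
self-adjoint operators in \cite{hlmmy,jy2,bckyy,amm}, and for self-adjoint
operators with Gaussian bounds the order $M>\frac n2(\frac1p-1)$ is known to be
enough; see, for example, \cite{sy}. These results rest on the finite propagation
speed of the wave equation, which is not available for a general $L$; the lack of
an atomic characterization without self-adjointness is pointed out in \cite{yzz}.

Our results are expressed through one number. For $\tau\in(0,1]$, let
\begin{equation}\label{sigma}
\theta_L(\tau)\equiv\sup_{B,\,u}\frac{\|u\|_{L^2(\tau B)}}{\|u\|_{L^2(B)}},
\qquad\sigma_L\equiv\sup\Big\{s\ge0:\ \sup_{0<\tau\le1}\tau^{-s}\theta_L(\tau)
<\infty\Big\},
\end{equation}
where $B$ runs over all balls and $u$ over all nonzero weak solutions
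$u\in W^{1,2}(B)$ of $L^*u=0$. One has $\sigma_L=n/2$ if $n\le2$ or $A$ is real,
and $1<\sigma_L\le n/2$ if $n\ge3$.

We first prove that, for every $L$ and every $M\in\mathbb N$, each $f\in\tHL$ is a
sum of compactly supported atoms of order $M$. We then show that atoms, or
molecules, of order $M$ characterize $\HL$ whenever
\begin{equation}\label{new}
2M+\sigma_L>n\left(\frac1{p_\omega^-}-\frac12\right).
\end{equation}
For $H^p_L(\rn)$, condition \eqref{new} is also necessary, for each individual $L$.
For a general $\omega$, it is necessary for the characterization to hold uniformly
for the operators $L_R\equiv-\dv(A(R\,\cdot)\nabla)$, $R>0$. This is Theorem
\ref{main}, the main result of the paper. If $n\ge3$, it follows that the orders
which are admissible for all $L$ are exactly
$$M\ge\frac n2\left(\frac1{p_\omega^-}-\frac12\right)-\frac12;$$
see Corollary \ref{all}. For instance, $M=1$ characterizes $H_L^1(\rn)$ for all $L$
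if and only if $n\le6$, whereas \eqref{old} gives $n\le3$.

The molecular series in \cite{jy} converge in the dual of a BMO-type space, and it
is natural to ask whether convergence of distributions could be used instead. For
$p\in(\frac n{n+1},2]$, the identity on $\widetilde H^p_L(\rn)$ extends to a bounded
map $\mathcal J:H^p_L(\rn)\to H^p(\rn)$, where $H^p(\rn)=L^p(\rn)$ if $p>1$. Whether
$\mathcal J$ is always injective was left open in \cite[Section 9]{hmm}. Auscher,
McIntosh and Morris \cite{amm} proved injectivity for $p\in[1,2]$ when $e^{-tL^*}$
is ultracontractive, and asked whether this hypothesis can be removed. Theorem
\ref{noninj} shows that the answer is negative for all $n\ge2$ and all
$p\in(\frac n{n+1},\frac{2n}{n+2})$. The upper bound is optimal, and for $p<1$ the
coefficients can be taken real and symmetric.

The case $M=\frac12$ of our estimates concerns the Riesz transform. It is known
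\cite{hmm,ae} that $\nabla L^{-1/2}$ characterizes $H^p_L(\rn)$, $p\le1$, when
$p>np_L/(n+p_L)$, where $p_L$ is the lower critical exponent of the heat semigroup.
Theorem \ref{riesz} gives the necessary and sufficient condition
$1+\sigma_L>n(\frac1p-\frac12)$. For some $L$, this range is strictly larger.

The key step is a substitute for smooth cut-off functions, which do not preserve
the domain of $L$. We correct the error made by a cut-off without leaving a
prescribed annulus (Lemmas \ref{control} and \ref{cut}), by duality with a
Caccioppoli inequality for solutions of $(L^*)^Kv=0$. This replaces finite
propagation speed, and it also supplies the test functions for the necessity of
\eqref{new}. Several other ideas are borrowed. The molecular decomposition is taken
from \cite{jy}, and the passage from molecules to atoms is modelled on Taibleson
and Weiss \cite{tw}. The link between compactly supported atoms and orthogonality
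to polyharmonic functions appears, for the Laplace-Beltrami operator, in Mauceri,
Meda and Vallarino \cite{mmv}. The iteration in Proposition \ref{decay} is
Campanato's, and was applied to heat kernels by Auscher \cite{a96}. The equality
case in \eqref{new} is excluded by the argument of Datko's stability theorem
\cite{da}. Our examples use the coefficients of Frehse \cite{fr} and singular
solutions in the spirit of Serrin \cite{se}.

Section 2 collects known facts. Section 3 contains the cut-off lemmas and the
properties of $\sigma_L$, and Section 4 the main theorem. The examples are
constructed in Section 5, and Section 6 treats the Riesz transform.

We write $X\ls Y$ if $X\le CY$ with $C$ independent of the functions and balls
involved, and $X\sim Y$ if $X\ls Y\ls X$. The norm and the inner product of
$L^2(\rn)$ are $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$, and $D(T)$ is the domain
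of $T$. For a ball $B$ of radius $r_B$, we put $U_0(B)\equiv B$ and
$U_j(B)\equiv2^jB\setminus2^{j-1}B$, $j\in\mathbb N\equiv\{1,2,\dots\}$. Elements of
$W_0^{1,2}(\Omega)$ are extended by zero, and equations are understood weakly.

\section{Preliminaries}

\subsection{The operator $L$}

The following facts can be found in \cite{a07,ahlmt,hm}. The operator $L$ is
injective, $\cs_L$ is bounded on $L^2(\rn)$, $D(L^{1/2})=W^{1,2}(\rn)$ and
$\|L^{1/2}b\|_2\sim\|\nabla b\|_2$. For each integer $k\ge0$, the Gaffney estimate
\begin{equation}\label{gaf}
\|(t^2L)^ke^{-t^2L}b\|_{L^2(E)}\ls e^{-c\dist(E,\,\supp b)^2/t^2}\|b\|_2
\end{equation}
holds. Let $p_L$ be the infimum of all $q\ge1$ such that $\{e^{-tL}\}_{t>0}$ is
uniformly bounded on $L^q(\rn)$. Then $p_L=1$ if $n\le2$ or $A$ is real,
$p_L<2n/(n+2)$ if $n\ge3$, and
\begin{equation}\label{hyper}
\|e^{-t^2L}b\|_2\ls t^{-n(1/q-1/2)}\|b\|_{L^q(\rn)},\qquad q\in(p_L,2].
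\end{equation}

If $\Omega$ is open and bounded, the Lax-Milgram lemma gives, for each
$g\in W^{-1,2}(\Omega)$, a unique $y\in W_0^{1,2}(\Omega)$ with $Ly=g$ in $\Omega$. We
call $y$ the \emph{Dirichlet solution}. On a ball $B$, it satisfies
$\|y\|_2\ls r_B^2\|g\|_{L^2(B)}$.

If $v\in W^{1,2}(\rn)$ is supported in $\overline B$, the Poincar\'e inequality gives
$\|v\|_2\ls r_B\|L^{1/2}v\|_2$. If moreover $v\in D(L)$, then $Lv$ is supported in
$\overline B$, and $\|\nabla v\|_2^2\ls\|Lv\|_2\|v\|_2$ gives
$\|L^{1/2}v\|_2\ls r_B\|Lv\|_2$. Hence, whenever $0\le m\le M$ are multiples of
$\frac12$,
\begin{equation}\label{poin}
\|L^mb\|_2\ls r_B^{2(M-m)}\|L^Mb\|_2\quad\text{for all }b\in D(L^M)
\text{ with }\supp b\subset\overline B.
\end{equation}

The adjoint $L^*$ and the dilates $L_R$ satisfy \eqref{ell} with the same constants
as $L$, and $\theta_{L_R}=\theta_L$. This allows us to rescale, and all constants in
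Sections 3 and 4 are the same for all $L_R$.

\subsection{Orlicz functions}

A function $\omega$ is of lower (resp. upper) type $p$ if
$\omega(st)\le Ct^p\omega(s)$ for all $s>0$ and $t\in(0,1]$ (resp. $t\ge1$). Let
$p_\omega^-$ be the supremum of the lower types, $p_\omega^+$ the infimum of the upper
types, and $p_\omega$ the largest lower type for which one can take $C=1$. Unless
stated otherwise, we make the same assumption as in \cite{jy}.

\medskip\noindent{\bf Assumption (A).} The function $\omega$ is positive,
continuous, strictly increasing and concave on $(0,\infty)$, and
$p_\omega\in(0,1]$.\medskip

Then $\omega$ is subadditive, $\omega(Cs)\le C\omega(s)$ for $C\ge1$, and
$p_\omega\le p_\omega^-\le p_\omega^+\le1$. For a ball $B$ of radius $r$ and $\mu\ge0$,
set
$$h(r)\equiv|B|^{1/2}\omega^{-1}(|B|^{-1}),\qquad
\omega_B(\mu)\equiv|B|\,\omega\big(\mu\,\omega^{-1}(|B|^{-1})\big).$$
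In the notation of \cite{jy}, $h(r)=|B|^{-1/2}[\rho(|B|)]^{-1}$. If $\omega(t)=t^p$,
then $h(r)=|B|^{1/2-1/p}$ and $\omega_B(\mu)=\mu^p$. Concavity and the definition of
$p_\omega$ give
\begin{equation}\label{h}
\gamma^{-n(1/p_\omega-1/2)}h(r)\le h(\gamma r)\le\gamma^{-n/2}h(r),
\qquad\gamma\ge1.
\end{equation}
If $\epsilon>n(1/p_\omega^--1/p_\omega^+)$, choose a lower type $p_0$ and an upper type
$p_1$ with $\epsilon>n/p_0-n/p_1$. Since
$\omega^{-1}(2^{-in}s)\ls2^{-in/p_1}\omega^{-1}(s)$, we obtain
\begin{equation}\label{sum}
\sum_{i=0}^\infty\omega_{2^iB}(2^{-i\epsilon}\mu)\ls
\sum_{i=0}^\infty2^{in-ip_0(\epsilon+n/p_1)}\omega_B(\mu)\ls\omega_B(\mu).
\end{equation}

\subsection{Atoms and molecules}

For $M\in\mathbb N\cup\{\frac12\}$ and a ball $B$, let
$$\ca_M(B)\equiv\{L^Mb:\ b\in D(L^M),\ \supp b\subset\overline B\}.$$
By \eqref{poin} and the closedness of $L^M$, this is a closed subspace of $L^2(\rn)$.

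\begin{defn}
Let $M\in\mathbb N$ and $\epsilon>0$. An \emph{$(\omega,M)$-atom} adapted to $B$ is a
function $a\in\ca_M(B)$ with $\|a\|_2\le h(r_B)$. An
\emph{$(\omega,M,\epsilon)$-molecule} adapted to $B$ is a function $\alpha=L^Mb$, where
$b\in D(L^M)$ and
$$r_B^{2(k-M)}\|L^kb\|_{L^2(U_j(B))}\le2^{-j\epsilon}h(2^jr_B),
\qquad0\le k\le M,\quad j\ge0.$$
For a series $\sum_j\lambda_j\alpha_j$, with $\alpha_j$ an atom or a molecule adapted to
$B_j$, put
$$\Lambda(\{\lambda_j\alpha_j\}_j)\equiv\inf\Big\{\lambda>0:\
\sum_j\omega_{B_j}(|\lambda_j|/\lambda)\le1\Big\}.$$
For $f\in L^2(\rn)$, let $\|f\|_{{\rm at},M}\in[0,\infty]$ be the infimum of $\Lambda$ over
all series of $(\omega,M)$-atoms which converge to $f$ in $L^2(\rn)$. Define
$\|f\|_{{\rm mol},M,\epsilon}$ in the same way with molecules.
\end{defn}

These molecules are the $(\omega,2,M,\epsilon)$-molecules of \cite{jy}, and $\Lambda$ is
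the functional used there. By \eqref{poin}, our atoms are, up to a fixed factor, of
the type used in \cite{hlmmy,jy2}, and they are fixed multiples of molecules. Since
$\omega_B$ is concave and strictly increasing with $\omega_B(1)=1$,
\begin{equation}\label{l1}
\sum_j|\lambda_j|\le\Lambda(\{\lambda_j\alpha_j\}_j).
\end{equation}
Replacing the bound $1$ by $C\ge1$ in the definition of $\Lambda$ or of
$\|\cdot\|_{\HL}$ changes these quantities by a factor of at most $C^{1/p_\omega}$.

\begin{lem}[{\cite[Proposition 4.2]{jy}}]\label{jy}
Let $M\in\mathbb N$ and $\epsilon>0$. Then $\|f\|_{{\rm mol},M,\epsilon}\ls\|f\|_{\HL}$
for all $f\in\tHL$.
\end{lem}

This is stated in \cite{jy} for large $M$ and $\epsilon$, and a molecule remains a
molecule when $M$ and $\epsilon$ are decreased. The proof uses only estimates on $L$
which are invariant under dilations, so the constant is the same for all $L_R$.

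\section{Cut-offs and the decay index}

\subsection{Cut-offs in the domain of $L^K$}

Let $\Omega$ be a bounded open set and $K\in\mathbb N$. A \emph{chain} in $\Omega$ is a
family $v_0,\dots,v_K\in W^{1,2}(\Omega)$ such that $v_K=0$ and $L^*v_j=v_{j+1}$ in
$\Omega$ for $0\le j<K$. It is determined by $v_0$.

\begin{lem}\label{cacc}
If $\Omega'\Subset\Omega$, then every chain satisfies
$\sum_j\|v_j\|_{W^{1,2}(\Omega')}\ls\|v_0\|_{L^2(\Omega)}$.
\end{lem}

\begin{proof}
Take $\eta\in C_c^\infty(\Omega)$ with $0\le\eta\le1$ and $\eta=1$ on $\Omega'$. Put
$x_{2j}\equiv\|\eta^{2j}v_j\|_{L^2(\Omega)}$ and
$x_{2j+1}\equiv\|\eta^{2j+1}\nabla v_j\|_{L^2(\Omega)}$. Testing $L^*v_j=v_{j+1}$ with
$\eta^{4j+2}v_j$ and with $\eta^{4j+4}v_{j+1}$, we get, respectively,
$$x_{2j+1}^2\ls x_{2j}(x_{2j+1}+x_{2j+2}),\qquad
x_{2j+2}^2\ls x_{2j+1}(x_{2j+2}+x_{2j+3}).$$
Thus $x_i^2\ls x_{i-1}(x_i+x_{i+1})$ for $1\le i<2K$. Since $x_{2K}=0$, downward
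induction gives $x_i\ls x_{i-1}$ for all these $i$, and hence $x_i\ls x_0$.
\end{proof}

The point of the next lemma is that the equations hold across $\partial\Omega$.

\begin{lem}\label{control}
Let $e_0,\dots,e_{K-1}\in W^{-1,2}(\rn)$ be supported in a compact set
$F\subset\Omega$. There exist $w_0,\dots,w_{K-1}\in W_0^{1,2}(\Omega)$ and
$w_K\in L^2(\Omega)$ whose extensions by zero satisfy
\begin{equation}\label{sys}
Lw_j=w_{j+1}+e_j\quad\text{in }\rn,\qquad0\le j<K,
\end{equation}
and $\|w_K\|_2\le C\sum_j\|e_j\|_{W^{-1,2}(\rn)}$. Here $C$ depends only on $K$,
$\lambda_A$, $\Lambda_A$ and the pair $(F,\Omega)$ up to translation.
\end{lem}

\begin{proof}
Fix $\xi\in C_c^\infty(\Omega)$ equal to $1$ near $F$, and write $\langle e_j,z\rangle$ for
$\langle e_j,\xi z\rangle$ when $z\in W^{1,2}(\Omega)$. By Lemma \ref{cacc} and the Riesz
representation theorem, there is $w_K\in L^2(\Omega)$, with the required bound, such
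that
\begin{equation}\label{rep}
\langle w_K,v_0\rangle=-\sum_{m=0}^{K-1}\langle e_m,v_{K-1-m}\rangle
\quad\text{for every chain in }\Omega.
\end{equation}
For $j=K-1,\dots,0$, let $w_j$ be the Dirichlet solution of $Lw_j=w_{j+1}+e_j$ in
$\Omega$.

Fix $j$ and let $z\in W^{1,2}(\Omega)$ solve $L^*z=0$. Form a chain by taking
$v_{K-1-j}\equiv z$, $v_i\equiv0$ for $i>K-1-j$, and the Dirichlet solution $v_i$ of
$L^*v_i=v_{i+1}$ for $i<K-1-j$. If $j<m<K$, both $w_m$ and $v_{K-1-m}$ lie in
$W_0^{1,2}(\Omega)$, so
$$\langle w_{m+1},v_{K-1-m}\rangle+\langle e_m,v_{K-1-m}\rangle
=\int_\Omega A\nabla w_m\cdot\overline{\nabla v_{K-1-m}}
=\langle w_m,v_{K-m}\rangle.$$
Summing over these $m$ and using \eqref{rep}, we find that
$$\langle w_{j+1},z\rangle+\langle e_j,z\rangle=0
=\int_\Omega A\nabla w_j\cdot\overline{\nabla z},$$
where the last equality holds because $L^*z=0$. The restriction to $\Omega$ of any
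$\varphi\in W^{1,2}(\rn)$ is the sum of such a $z$ and an element of
$W_0^{1,2}(\Omega)$. Hence the equation for $w_j$ may be tested with $\varphi$, which is
\eqref{sys}.
\end{proof}

\begin{rem}
Taking $e_j=0$ in this proof shows that a function $a\in L^2(\rn)$ supported in
$\overline B$ lies in $\ca_K(B)$ if $\langle a,v_0\rangle=0$ for all chains in $B$. The
converse follows by integration by parts. Thus the solutions of $(L^*)^Kv=0$ play
the role of polynomials.
\end{rem}

\begin{lem}\label{cut}
Let $B$ be a ball and $\Omega\equiv B\setminus\overline{\frac12B}$. Suppose that
$u_0,\dots,u_{K-1}\in W^{1,2}(B)$, $u_K\in L^2(B)$ and $Lu_j=u_{j+1}$ in $B$ for
$0\le j<K$. Then there is $\phi\in D(L^K)$, supported in $\overline B$, such that
$L^j\phi=u_j$ on $\frac12B$ for $0\le j\le K$ and
$$\|L^K\phi\|_{L^2(\Omega)}\ls\sum_{j=0}^Kr_B^{2(j-K)}\|u_j\|_{L^2(\Omega)}.$$
\end{lem}

\begin{proof}
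We may assume that $r_B=1$. Let $\eta$ be smooth, equal to $1$ on $\frac23B$ and to $0$
outside $\frac34B$. The distributions
$$e_j\equiv L(\eta u_j)-\eta u_{j+1}=-\dv(u_jA\nabla\eta)-A\nabla u_j\cdot\nabla\eta$$
are supported in $\supp\nabla\eta\subset\Omega$, and the Caccioppoli inequality gives
$\|e_j\|_{W^{-1,2}(\rn)}\ls\|u_j\|_{L^2(\Omega)}+\|u_{j+1}\|_{L^2(\Omega)}$. With $w_j$ from
Lemma \ref{control}, the functions $\phi_j\equiv\eta u_j-w_j$ satisfy
$L\phi_j=\phi_{j+1}$ in $\rn$. So $\phi\equiv\phi_0$ has the stated properties.
\end{proof}

\subsection{The index $\sigma_L$}

Constant solutions show that $\sigma_L\le n/2$. Moreover, $\theta_L$ is nondecreasing and
$\theta_L(\tau\tau')\le\theta_L(\tau)\theta_L(\tau')$. Thus, if
$\theta_L(\tau_0)\le\tau_0^s$ for one $\tau_0\in(0,1)$, then $\theta_L(\tau)\ls\tau^s$ for
all $\tau$, and $s\le\sigma_L$. In other words,
\begin{equation}\label{fek}
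\theta_L(\tau)\ge\tau^{\sigma_L},\qquad\tau\in(0,1].
\end{equation}

\begin{prop}\label{decay}
Consider the estimate
\begin{equation}\label{dec}
\|(t^2L)^ke^{-t^2L}b\|_2\ls(r_B/t)^s\|b\|_2
\end{equation}
for all $t>0$, all balls $B$ and all $b\in L^2(\rn)$ supported in $\overline B$.

{\rm(i)} If $0<s<\sigma_L$, then \eqref{dec} holds for every integer $k\ge0$.

{\rm(ii)} If \eqref{dec} holds for $k=0$ and some $s>0$, then $s\le\sigma_L$.

{\rm(iii)} One has $n(1/p_L-1/2)\le\sigma_L\le n/2$. In particular, $\sigma_L>1$ if
$n\ge3$, and $\sigma_L=n/2$ if $n\le2$ or $A$ is real.
\end{prop}

\begin{proof}
(i) By scaling, let $t=1$. Fix $x\in\rn$ and $g$ with $\|g\|_2=1$, and put
$u_k\equiv(L^*)^ke^{-L^*}g$ and $\Phi_k(r)\equiv\|u_k\|_{L^2(B(x,r))}$. Then
$\Phi_k(r)\ls1$, and by duality it suffices to prove $\Phi_k(r)\ls r^s$ for $r\le1$.

Fix $s_1\in(s,\sigma_L)$. Let $y$ be the Dirichlet solution of $L^*y=u_{k+1}$ in
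$B(x,r)$. Then $\|y\|_2\ls r^2\Phi_{k+1}(r)$ and $L^*(u_k-y)=0$ in $B(x,r)$, so
$$\Phi_k(\tau r)\le C_1\tau^{s_1}\Phi_k(r)+C_2r^2\Phi_{k+1}(r),\qquad\tau\in(0,1).$$
Choose $\tau$ with $C_1\tau^{s_1}\le\tau^s/2$. Suppose that, for some $\beta\in[0,s]$ and
every $k$, $\Phi_k(r)\ls r^\beta$ on $(0,1]$, and let $\beta'\equiv\min\{\beta+2,s\}$. The
numbers $y_i\equiv\tau^{-i\beta'}\Phi_k(\tau^i)$ satisfy $y_{i+1}\le y_i/2+C$ and are
therefore bounded. Hence $\Phi_k(r)\ls r^{\beta'}$ for every $k$. Starting from
$\beta=0$, we reach $s$ in finitely many steps.

(ii) Let $L^*u=0$ in $B$, where we may take $r_B=1$, and fix an integer $K>s/2$. Lemma
\ref{cut} and \eqref{poin}, applied to $L^*$, give $\phi$ equal to $u$ on $\frac12B$
such that $g\equiv(I+L^*)^K\phi$ satisfies $\|g\|_2\ls\|u\|_{L^2(B)}$. By the dual form of
\eqref{dec}, for $\tau\le1/2$,
$$\|u\|_{L^2(\tau B)}\le\frac1{(K-1)!}\int_0^\infty t^{K-1}e^{-t}
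\|e^{-tL^*}g\|_{L^2(\tau B)}\,dt\ls\tau^s\|u\|_{L^2(B)}.$$

(iii) By \eqref{hyper} and the H\"older inequality, \eqref{dec} holds with $k=0$ and
$s=n(1/q-1/2)$ for each $q\in(p_L,2)$. Now use (ii).
\end{proof}

\section{Atomic and molecular characterizations of $\HL$}

\subsection{From molecules to atoms}

\begin{prop}\label{molat}
Let $M\in\mathbb N$ and $\epsilon>n(1/p_\omega^--1/p_\omega^+)$. Then, for all
$f\in L^2(\rn)$,
$$\|f\|_{{\rm at},M}\sim\|f\|_{{\rm mol},M,\epsilon}\ls\|f\|_{\HL}.$$
\end{prop}

\begin{proof}
In view of Lemma \ref{jy}, only $\|f\|_{{\rm at},M}\ls\|f\|_{{\rm mol},M,\epsilon}$ needs a
proof. Let $\alpha=L^Mb$ be a molecule adapted to $B$, and let $P_i$ be the orthogonal
projection onto $\ca_M(2^iB)$. For $i\ge1$, apply Lemma \ref{cut} on $2^iB$ with $K=M$
and $u_k=L^kb$. The resulting function $L^M\phi$ lies in $\ca_M(2^iB)$ and equals $\alpha$
on $2^{i-1}B$. Therefore,
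\begin{align*}
\|\alpha-P_i\alpha\|_2\le\|\alpha-L^M\phi\|_2
&\ls\sum_{j\ge i}\|\alpha\|_{L^2(U_j(B))}
+\sum_{k=0}^M(2^ir_B)^{2(k-M)}\|L^kb\|_{L^2(U_i(B))}\\
&\ls2^{-i\epsilon}h(2^ir_B).
\end{align*}
Also $\|\alpha\|_2\ls h(r_B)$. Put $a_0\equiv P_0\alpha$ and
$a_i\equiv P_i\alpha-P_{i-1}\alpha$. The spaces $\ca_M(2^iB)$ increase with $i$, so by
\eqref{h},
\begin{equation}\label{pieces}
\alpha=\sum_{i=0}^\infty a_i,\quad a_i\in\ca_M(2^iB),\quad
\|a_i\|_2\ls2^{-i\epsilon}h(2^ir_B),\quad
\Big\|\sum_{i=0}^Ia_i\Big\|_2\le\|\alpha\|_2\ \text{ for all }I.
\end{equation}

Now let $f=\sum_{j\ge1}\lambda_j\alpha_j$ in $L^2(\rn)$, and decompose each molecule as
$\alpha_j=\sum_ia_{j,i}$. By \eqref{pieces} and \eqref{sum}, the terms $\lambda_ja_{j,i}$
form a family of multiples of atoms with $\Lambda\ls\Lambda(\{\lambda_j\alpha_j\}_j)$. It
remains to arrange them in a single series converging to $f$ in $L^2(\rn)$.

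Choose $I_j$ with $\sum_{i>I_j}\|\lambda_ja_{j,i}\|_2\le2^{-j}$. The terms with $i>I_j$ form
an absolutely convergent series; call its sum $g$. Order the other terms
lexicographically in $(j,i)$. The partial sums made of complete blocks converge to
$f-g$. By \eqref{pieces}, an incomplete $j$th block has norm at most
$\|\lambda_j\alpha_j\|_2$, which tends to $0$. So this second series converges to $f-g$,
and we finish by interlacing the two series.
\end{proof}

\subsection{Sufficiency of \eqref{new}}

\begin{prop}\label{suff}
Let $M\in\mathbb N\cup\{\frac12\}$ and $0<s<\sigma_L$. For all balls $B$ and
$a\in\ca_M(B)$,
\begin{equation}\label{ann}
\|\cs_La\|_{L^2(U_j(B))}\ls2^{-j(2M+s)}\|a\|_2,\qquad j\ge0.
\end{equation}
If \eqref{new} holds and $f=\sum_ja_j$ in $L^2(\rn)$ with $a_j\in\ca_M(B_j)$, then
\begin{equation}\label{mod}
\int_\rn\omega(\cs_Lf(x))\,dx\ls\sum_j\omega_{B_j}\big(\|a_j\|_2/h(r_{B_j})\big).
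\end{equation}
\end{prop}

\begin{proof}
Write $a=L^Mb$ and $r\equiv r_B$. Let $E\subset\rn$ and $d\equiv\dist(E,B)$. A geometric
mean of \eqref{gaf} and of \eqref{dec}, the latter with an exponent in $(s,\sigma_L)$,
gives
$$\|L^ke^{-t^2L}b\|_{L^2(E)}\ls r^st^{-2k-s}e^{-c'd^2/t^2}\|b\|_2
\ls r^s(t+d)^{-2k-s}\|b\|_2.$$
It follows that
\begin{equation}\label{off}
\|Le^{-t^2L}a\|_{L^2(E)}\ls r^s(t+d)^{-2M-2-s}\|b\|_2.
\end{equation}
Indeed, for $M\in\mathbb N$ this is the case $k=M+1$. For $M=\frac12$, use the case $k=2$
in the formula
$Le^{-t^2L}a=\frac2{\sqrt\pi}\int_0^\infty L^2e^{-(t^2+\tau^2)L}b\,d\tau$.

For $j\le1$, \eqref{ann} follows from the $L^2$ bound of $\cs_L$. For $j\ge2$, let $E_t$
be the $t$-neighborhood of $U_j(B)$, so that $t+\dist(E_t,B)\ge\max\{t,2^{j-2}r\}$. By
the Fubini theorem, \eqref{off} and \eqref{poin},
\begin{align*}
\|\cs_La\|_{L^2(U_j(B))}^2&\ls\int_0^\infty\|t^2Le^{-t^2L}a\|_{L^2(E_t)}^2\frac{dt}t\\
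&\ls r^{2s}\|b\|_2^2\int_0^\infty\frac{t^3\,dt}{(t+2^jr)^{4M+4+2s}}
\ls2^{-2j(2M+s)}\|a\|_2^2.
\end{align*}

If \eqref{new} holds, we can choose $s<\sigma_L$ and a lower type $p$ of $\omega$ with
$p(2M+s+n/2)>n$. By the Jensen and H\"older inequalities and \eqref{ann},
\begin{align*}
\int_\rn\omega(\cs_La(x))\,dx
&\le\sum_{j=0}^\infty|2^jB|\,\omega\big(|2^jB|^{-1/2}\|\cs_La\|_{L^2(U_j(B))}\big)\\
&\ls\sum_{j=0}^\infty2^{jn-jp(2M+s+n/2)}|B|\,\omega\big(|B|^{-1/2}\|a\|_2\big)
\ls\omega_B\big(\|a\|_2/h(r)\big).
\end{align*}
If $f=\sum_ja_j$ in $L^2(\rn)$, then $\cs_Lf\le\sum_j\cs_La_j$ almost everywhere, since
$\cs_L$ is sublinear and bounded on $L^2(\rn)$. The subadditivity of $\omega$ now gives
\eqref{mod}.
\end{proof}

\subsection{Necessity of \eqref{new}}

We begin with an inequality of Hardy type.

\begin{lem}\label{hardy}
Let $K\in\mathbb N$, $2K>n(1/p_\omega-1/2)$, $r>0$ and $R_i\equiv2^ir$. Suppose that
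$\psi_i\in D((L^*)^K)$ and $\|\psi_i\|_2+R_i^{2K}\|(L^*)^K\psi_i\|_2\le1$ for
$i\in\mathbb Z$. Then, for all $f\in\tHL$,
$$\sum_{i\in\mathbb Z}\frac{|\langle f,\psi_i\rangle|}{h(R_i)}\ls\|f\|_{\HL}.$$
\end{lem}

\begin{proof}
By Proposition \ref{molat} and \eqref{l1}, it is enough to bound the left side by a
constant when $f=L^Kb$ is an $(\omega,K)$-atom, adapted to a ball $B$. By \eqref{poin},
$|\langle f,\psi_i\rangle|\ls h(r_B)\min\{1,(r_B/R_i)^{2K}\}$. By \eqref{h}, the left side
is at most a constant times
\[
\sum_{R_i\le r_B}(R_i/r_B)^{n/2}+\sum_{R_i>r_B}(r_B/R_i)^{2K-n(1/p_\omega-1/2)}\ls1.
\qedhere
\]
\end{proof}

\begin{prop}\label{nec}
Let $M\in\mathbb N\cup\{\frac12\}$. Suppose that the inequality
\begin{equation}\label{bdd}
\|a\|_{\HL}\le C_0\|a\|_2/h(r_B)\quad\text{for all balls $B$ and }a\in\ca_M(B)
\end{equation}
holds for every $L_R$ in place of $L$, with $C_0$ independent of $R$. Then \eqref{new}
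holds. If $\omega(t)=t^p$, it suffices to assume \eqref{bdd} for $L$ alone.
\end{prop}

\begin{proof}
For $\omega(t)=t^p$, both sides of \eqref{bdd} scale in the same way under dilations,
which explains the last assertion. In Steps 1 and 2 we work with any one of the
operators $L_R$ and call it $L$. Let $u$ solve $L^*u=0$ in a ball centered at $x$, and
put
$$\Theta(r)\equiv r^{2M}h(r)\|u\|_{L^2(B(x,r))}.$$

\emph{Step 1.} Let $B\equiv B(x,r)$ and $k\ge2$. We claim that, if $u\in W^{1,2}(2^kB)$ is
a solution and $\Theta(r)>0$, then
\begin{equation}\label{datko}
\sum_{i=2}^k\frac{\Theta(r)}{\Theta(2^ir)}\le C_1,
\end{equation}
where $C_1$ does not depend on $u$, $B$, $k$ or $R$.

Let $m\equiv\lceil M\rceil$. After rescaling to $r=1$, apply Lemma \ref{control} with
$\Omega=2B$, $F=\overline B$, $K=m+1$, $e_0=-u\chi_B$ and $e_j=0$ for $j\ge1$. Then
$b\equiv w_1=Lw_0+u\chi_B$ lies in $D(L^m)$ and is supported in $\overline{2B}$. Also
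$\langle Lw_0,u\rangle=0$, since $w_0\in W_0^{1,2}(2B)$. Scaling back and using
\eqref{poin} and \eqref{bdd}, we obtain
\begin{equation}\label{test}
\langle b,u\rangle=\|u\|_{L^2(B)}^2,\qquad
\|L^Mb\|_{\HL}\ls\frac{\|u\|_{L^2(B)}}{r^{2M}h(r)}.
\end{equation}

Now let $K$ and $R_i$ be as in Lemma \ref{hardy}, and fix $i\in\{2,\dots,k\}$. On $2^iB$,
put $u_m\equiv u$ and $u_j\equiv0$ for $j>m$. For $j<m$, let $u_j$ be the Dirichlet solution
of $L^*u_j=u_{j+1}$ in $2^iB$. Then
$\|u_j\|_{L^2(2^iB)}\ls R_i^{2(m-j)}\|u\|_{L^2(2^iB)}$. Lemma \ref{cut}, for $L^*$ and of
order $K+m$, gives $\phi_i$ supported in $\overline{2^iB}$ with
$$(L^*)^m\phi_i=u\ \text{ on }2B,\qquad
\|(L^*)^{K+m}\phi_i\|_2\ls R_i^{-2K}\|u\|_{L^2(2^iB)}.$$
By \eqref{poin}, $\psi_i\equiv(L^*)^{m-M}\phi_i$ satisfies
$$\|\psi_i\|_2+R_i^{2K}\|(L^*)^K\psi_i\|_2\ls R_i^{2M}\|u\|_{L^2(2^iB)},\qquad
\langle L^Mb,\psi_i\rangle=\langle b,u\rangle.$$
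Lemma \ref{hardy} and \eqref{test} therefore give
$$\sum_{i=2}^k\frac{\|u\|_{L^2(B)}^2}{\Theta(2^ir)}
\ls\frac{\|u\|_{L^2(B)}}{r^{2M}h(r)},$$
which is \eqref{datko}.

\emph{Step 2.} Applying \eqref{datko} with $2^ir$ in place of $r$, and keeping one term,
gives $\Theta(2^ir)\le C_1\Theta(2^kr)$ for $2\le i\le k-2$. Inserting this in
\eqref{datko}, we get $(k-3)\Theta(r)\le C_1^2\Theta(2^kr)$. Fix an integer $k\ge3+2C_1^2$
and let $\delta\equiv1/k$. Then $\Theta(r)\le\frac12\Theta(2^kr)$, which is trivially true
when $\Theta(r)=0$. By iteration and \eqref{h}, $\Theta(\tau r)\ls\tau^\delta\Theta(r)$ for
$\tau\in(0,1]$. That is, every solution in a ball $B$ of radius $r$ satisfies
\begin{equation}\label{gain}
\|u\|_{L^2(\tau B)}\ls\tau^{\delta-2M}\frac{h(r)}{h(\tau r)}\|u\|_{L^2(B)}.
\end{equation}

\emph{Step 3.} Return to the original operator $L$ and fix $r>0$. A dilation turns a
solution of $L^*u=0$ in any ball into a solution for some $L_R^*$ in a ball of radius
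$r$. Hence \eqref{gain} and \eqref{fek} give
$$\tau^{\sigma_L}\le\theta_L(\tau)\ls\tau^{\delta-2M}h(r)/h(\tau r)
\quad\text{for all }r>0,\ \tau\in(0,1].$$
Let $\beta\equiv2M+\sigma_L-\delta+n/2$ and $y\equiv\omega^{-1}(|B(0,\tau r)|^{-1})$, so that
$y$ ranges over $(0,\infty)$. By the definition of $h$, the last estimate says that
$\omega(c\tau^\beta y)\le\tau^n\omega(y)$ for some $c\in(0,1]$. Thus $\omega$ is of lower type
$n/\beta$, and $n/p_\omega^-\le\beta<2M+\sigma_L+n/2$. This is \eqref{new}.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
Let $A$ satisfy \eqref{ell}, $\omega$ satisfy Assumption (A), $M\in\mathbb N$ and
$\epsilon>n(1/p_\omega^--1/p_\omega^+)$. The following statements are equivalent.

{\rm(i)} $2M+\sigma_L>n(1/p_\omega^--1/2)$.

{\rm(ii)} $\|f\|_{\HL}\sim\|f\|_{{\rm at},M}$ for all $f\in L^2(\rn)$, and the same holds for
every $L_R$ with constants independent of $R$.

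{\rm(iii)} Statement {\rm(ii)} holds with $\|f\|_{{\rm mol},M,\epsilon}$ in place of
$\|f\|_{{\rm at},M}$.

\noindent If $\omega(t)=t^p$ with $p\in(0,1]$, the reference to $L_R$ can be deleted from
{\rm(ii)} and {\rm(iii)}.

When {\rm(i)} holds, every series of $(\omega,M)$-atoms with $\Lambda<\infty$ converges in
$\HL$, every $f\in\HL$ is the sum of such a series, and $\|f\|_{\HL}$ is equivalent to the
infimum of $\Lambda$ over these representations. The same is true for
$(\omega,M,\epsilon)$-molecules.
\end{thm}

\begin{proof}
By Proposition \ref{molat}, (ii) and (iii) are equivalent and
$\|f\|_{{\rm at},M}\ls\|f\|_{\HL}$. Under (i), the reverse inequality follows from
\eqref{mod} applied to $f/\lambda$. Conversely, an atom has $\|a\|_{{\rm at},M}\le1$, so (ii)
implies \eqref{bdd}, and Proposition \ref{nec} gives (i).

Assume (i), and consider a series of atoms or molecules with $\Lambda<\infty$. By
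concavity, $\sum_j\omega_{B_j}(|\lambda_j|/\lambda)<\infty$ for every $\lambda>0$, so the
value of $\Lambda$ on the tails tends to $0$. By (ii) or (iii), the series converges
unconditionally in $\HL$, its sum has quasi-norm $\ls\Lambda$, and this sum is $f$ if the
series converges to $f$ in $L^2(\rn)$. Finally, write any $f\in\HL$ as $\sum_{k\ge1}g_k$
with $g_k\in\tHL$ and $\|g_k\|_{\HL}\ls2^{-k}\|f\|_{\HL}$, and decompose each $g_k$. As
$\omega$ has lower type $p_\omega$ and $\sum_k2^{-kp_\omega}<\infty$, the union of these series
has $\Lambda\ls\|f\|_{\HL}$.
\end{proof}

\begin{rem}
In \cite[Theorem 5.1]{jy}, the molecules may be measured in $L^q(\rn)$, for $q$ in the
interior of the interval of boundedness of the heat semigroup. The proof of that
theorem needs \eqref{old} only for the estimate
$\int_\rn\omega(\mu\cs_L\alpha)\,dx\ls\omega_B(\mu)$, which is \cite[(4.3)]{jy}. For $q\ge2$,
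this estimate holds under \eqref{new} by the H\"older inequality, \eqref{pieces},
\eqref{mod} and \eqref{sum}. For $q<2$, take $K$ large and write $\alpha$ as
$(I-e^{-r_B^2L})^K\alpha$ plus a combination of the functions $e^{-kr_B^2L}\alpha$,
$1\le k\le K$. By the off-diagonal estimates in \cite[Lemma 2.3]{jy} and the identity
$I-e^{-r_B^2L}=r_B^2L\int_0^1e^{-sr_B^2L}\,ds$, the first term is a fixed multiple of an
$L^q$ molecule of order $K$, and the others are fixed multiples of $L^2$ molecules of
order $M$. Thus \eqref{new} can replace \eqref{old} for all these $q$.
\end{rem}

\section{Examples}

Let $n\ge2$. Let $P(x)$ be the orthogonal projection of $\mathbb C^n$ onto $\mathbb Cx$, and
let $\kappa$ be a step function on $(0,\infty)$ with finitely many steps and
$\operatorname{Re}\kappa>0$. The matrix
\begin{equation}\label{A}
A(x)\equiv\kappa(|x|)^{-1}P(x)+\kappa(|x|)(I-P(x))
\end{equation}
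satisfies \eqref{ell}. For constant $\kappa$, it is of the form used in \cite{fr}. Fix a
nonzero spherical harmonic $Y$ of degree $\ell\ge1$, regarded as a function on
$\rn\setminus\{0\}$ homogeneous of degree $0$. If $g$ and $\kappa^{-1}g'$ are locally
absolutely continuous, then $L(g(|x|)Y)=(\mathcal Dg)(|x|)Y$ in $\rn\setminus\{0\}$, where
$$\mathcal Dg\equiv-r^{1-n}(\kappa^{-1}r^{n-1}g')'+\kappa\,\ell(\ell+n-2)r^{-2}g.$$
Suppose that $\operatorname{Re}\nu>0$ and that either $\nu\notin\mathbb R$ or $\nu>n/2-1$. Then
there is $\kappa_\nu$ with positive real part, real in the second case, such that
$\nu^2=(n/2-1)^2+\kappa_\nu^2\,\ell(\ell+n-2)$. On an interval where $\kappa=\kappa_\nu$,
\begin{equation}\label{pow}
\mathcal Dr^\gamma=-\kappa_\nu^{-1}(\gamma-\gamma_+)(\gamma-\gamma_-)r^{\gamma-2},
\qquad\gamma_\pm\equiv1-n/2\pm\nu.
\end{equation}
Where $\kappa=1$, the two roots are $\ell$ and $2-n-\ell$. The function $|x|^\gamma Y$ is in
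$W^{1,2}$ near $0$ if $\operatorname{Re}\gamma>1-n/2$. Since $C_c^\infty(\rn\setminus\{0\})$ is
dense in $W^{1,2}(\rn)$, an equation $Lu=g$ with $u\in W^{1,2}_{\rm loc}(\rn)$ and
$g\in L^2_{\rm loc}(\rn)$ holds in $\rn$ once it holds away from $0$.

\subsection{The orders which are admissible for all operators}

\begin{cor}\label{all}
Let $\omega$ satisfy Assumption (A) and $M\in\mathbb N$. The equivalence
$\|\cdot\|_{\HL}\sim\|\cdot\|_{{\rm at},M}$ holds on $L^2(\rn)$ for every $L$, with constants
depending on $L$, if and only if
$$M\ge\frac n2\Big(\frac1{p_\omega^-}-\frac12\Big)-\frac12\quad\text{when }n\ge3,\qquad
M>\frac n2\Big(\frac1{p_\omega^-}-1\Big)\quad\text{when }n\le2.$$
The same holds for molecules, with $\epsilon$ as in Theorem \ref{main}.
\end{cor}

\begin{proof}
Sufficiency follows from Theorem \ref{main} and Proposition \ref{decay}(iii). Conversely,
if the equivalence holds for an operator with $L_R=L$ for all $R$, then \eqref{new} holds
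for that operator. For $n\le2$, take $L=-\Delta$. For $n\ge3$, let $\sigma>1$ and
$\nu\equiv\sigma-1+\sqrt{-1}$, and let $L^*$ have the matrix \eqref{A} with
$\kappa\equiv\kappa_\nu$. Then $u\equiv|x|^{\gamma_+}Y$ solves $L^*u=0$ and
$\|u\|_{L^2(B(0,r))}=cr^\sigma$, so $\sigma_L\le\sigma$. Thus $2M+\sigma>n(1/p_\omega^--1/2)$ for
every $\sigma>1$.
\end{proof}

\subsection{$\HL$ need not be a space of distributions}

In this subsection we also allow $\omega(t)=t^p$ with $1<p<2$, in which case
$p_\omega=p_\omega^\pm=p$.

\begin{thm}\label{noninj}
Let $n\ge2$, and let $\omega$ satisfy Assumption (A) or be $t^p$ with $1<p<2$. Suppose that
$p_\omega^+<q<2n/(n+2)$. Then there exist an operator $L$ and functions
$f_k\in C_c^\infty(B(0,1))\cap\tHL$ such that $f_k\to0$ in $L^q(\rn)$ and in $\cs'(\rn)$, while
$\{f_k\}_k$ converges in $\HL$ to a nonzero element. If $q<1$, the matrix $A$ can be chosen
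real and symmetric.
\end{thm}

\begin{proof}
Put $N_1\equiv n(1/q-1/2)$ and $N_2\equiv n(1/p_\omega-1/2)$, so that $1<N_1<N_2$. The types of
$\omega$ give $h(r)\gtrsim r^{-N_1}$ for $r\le1$ and $h(r)\gtrsim r^{-N_2}$ for $r\ge1$. Fix an
integer $M>N_2/2$ and let $\ell\equiv2M$. For every $L$, we then have
\begin{equation}\label{at}
\|a\|_{\HL}\ls\|a\|_2/h(r_B),\qquad a\in\ca_M(B).
\end{equation}
This follows from \eqref{mod} under Assumption (A), and from \eqref{ann} and the H\"older
inequality if $\omega(t)=t^p$ with $1<p<2$.

If $q\ge1$, choose $\sigma\in(1,N_1)$ and $\nu\equiv\sigma-1+\sqrt{-1}$. If $q<1$, choose an
irrational $\sigma\in(n/2,N_1)$ and $\nu\equiv\sigma-1$. Let $A$ be given by \eqref{A}, with
$\kappa=\kappa_\nu$ on $(0,1)$ and $\kappa=1$ on $[1,\infty)$. Thus $A=I$ outside the unit ball,
and $A$ is real and symmetric if $q<1$.

\emph{Step 1: a singular solution.} The equation $\mathcal D^Mg=0$ is a first order linear
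system for the $2M$ functions $\mathcal D^jg$ and $\kappa^{-1}r^{n-1}(\mathcal D^jg)'$,
$0\le j<M$. So its solutions on any interval form a space of dimension $2M$ and extend
uniquely to $(0,\infty)$. Since $\nu\notin\mathbb Z$, \eqref{pow} shows that the powers
$r^{\gamma_\pm+2j}$, $0\le j<M$, are a basis of solutions on $(0,1)$.

Let $V$ be the $M$-dimensional space of solutions on $(0,\infty)$ which, on $(1,\infty)$, are
combinations of $r^{2-n-\ell+2j}$, $0\le j<M$. These exponents are at most $-n$. Consider
the linear map $V\to\mathbb C^M$ which sends $g$ to its coefficients of $r^{\gamma_-+2j}$ on
$(0,1)$. If $g$ is in the kernel, then all the functions $(\mathcal D^jg)(|x|)Y$ belong to
$W^{1,2}(\rn)$. Hence $g(|x|)Y$ lies in $D(L^M)$ and is annihilated by $L^M$, so $g=0$. The map
is therefore bijective. Consequently, there is $g\in V$ such that $w\equiv g(|x|)Y$ has the
form
$$w=v+\sum_{j=0}^{M-1}c_j|x|^{\gamma_++2j}Y\quad\text{for }|x|<1,\qquad
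v\equiv|x|^{\gamma_-+2M-2}Y.$$
As $\operatorname{Re}\gamma_-+2M-2=2M-\sigma-n/2>-n/2$, we have $v\in L^2(B(0,1))$ and
$0\ne w\in L^2(\rn)$.

\emph{Step 2: the sequence.} Let $\eta\in C_c^\infty(B(0,1))$ be radial and equal to $1$ on
$B(0,1/2)$, and put $\eta_k(x)\equiv\eta(2^kx)$ for $k\in\mathbb Z$. For $k\ge1$, let
$b_k\equiv w-\eta_kv$. Near $0$, only the powers $|x|^{\gamma_++2j}$ occur in $b_k$, so
$b_k\in D(L^M)$. Moreover, $b_k\to w$ in $L^2(\rn)$. Define $f_k\equiv L^Mb_k$. By \eqref{pow}
and homogeneity,
$$f_k(x)=2^{k(1+n/2+\nu)}F(2^kx),$$
where $F$ is the product of $Y$ and a smooth radial function supported in
$\{1/2\le|x|\le1\}$. Hence $\|f_k\|_2\ls2^{k\sigma}$ and
$\|f_k\|_{L^q(\rn)}\ls2^{k(\sigma-N_1)}\to0$. Also, $F$ is orthogonal to the polynomials of
degree less than $\ell$, so $|\langle f_k,\varphi\rangle|=O(2^{k(\sigma-n/2-\ell)})$ for each
Schwartz function $\varphi$. Thus $f_k\to0$ in $\cs'(\rn)$.

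\emph{Step 3: convergence in $\HL$.} For $j\ge2$, the function $g_j\equiv L^M(\eta_{-j}b_1)$
lies in $\ca_M(B(0,2^j))$. The difference $g_j-f_1$ equals $(-\Delta)^M(\eta_{-j}w)$ on
$\{2^{j-1}\le|x|\le2^j\}$ and vanishes elsewhere, so $\|g_j-f_1\|_2\ls2^{-j(2M+n/2)}$. Thus
$f_1=g_2+\sum_{j\ge2}(g_{j+1}-g_j)$ in $L^2(\rn)$, and by \eqref{at},
$$\|g_{j+1}-g_j\|_{\HL}\ls2^{-j(2M+n/2-N_2)}.$$
It follows that $f_1\in\tHL$. Next, $b_{k+1}-b_k$ is supported in $B(0,2^{-k})$, so that
$f_{k+1}-f_k\in\ca_M(B(0,2^{-k}))$. By \eqref{at} again,
$\|f_{k+1}-f_k\|_{\HL}\ls2^{k(\sigma-N_1)}$. Hence $\{f_k\}_k$ is a Cauchy sequence in $\tHL$.

\emph{Step 4: the limit is not zero.} Otherwise, $\int_\rn\omega(\cs_Lf_k)\,dx\to0$. For each
$t>0$,
$$t^2Le^{-t^2L}f_k=t^2L^{M+1}e^{-t^2L}b_k\to G_t\equiv t^2L^{M+1}e^{-t^2L}w
\quad\text{in }L^2(\rn).$$
The Fatou lemma, used first in $t$ and then in $x$, shows that
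$\int_0^\infty\int_{B(x,t)}|G_t|^2t^{-n-1}\,dy\,dt=0$ for almost every $x$. So $G_t=0$ for almost
every $t$. Since $L$ is injective, $e^{-t^2L}w=0$ for these $t$. Letting $t\to0$ gives $w=0$, a
contradiction.
\end{proof}

\begin{rem}
(i) For this $L$, the identity on $\tHL$ has no continuous injective extension from $\HL$ to
$\cs'(\rn)$. If $n\ge3$, this applies to every $\omega$ satisfying Assumption (A). In
particular, the inclusion $\HL\subset H_\omega(\rn)$ in \cite[Remark 7.4]{jy} has to be read
as an inequality between quasi-norms on $\tHL$.

(ii) The map $\mathcal J$ can thus fail to be injective for each
$p\in(\frac n{n+1},\frac{2n}{n+2})$. For $p\in[\frac{2n}{n+2},2]$, it is always an isomorphism;
see \cite{hmm}.

(iii) Let $n\ge3$ and $\omega(t)=t$. Then $f_k=\sum_{j\ge k}(f_j-f_{j+1})$ is an atomic series
which converges in $L^1(\rn)$, and the $\ell^1$ norm of its coefficients tends to $0$ as
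$k\to\infty$. Yet $\|f_k\|_{H^1_L(\rn)}$ has a positive limit. So the $L^2$ convergence in the
definition of $\|\cdot\|_{{\rm at},M}$ cannot be replaced by $L^1$ convergence.
\end{rem}

\section{An application to the Riesz transform}

\begin{thm}\label{riesz}
Let $p\in(\frac n{n+1},1]$. Then $\|f\|_{H_L^p(\rn)}\sim\|\nabla L^{-1/2}f\|_{H^p(\rn)}$ for all
$f\in L^2(\rn)$ if and only if $1+\sigma_L>n(\frac1p-\frac12)$.
\end{thm}

\begin{proof}
The stated condition is \eqref{new} with $M=\frac12$ and $\omega(t)=t^p$. Suppose first that
the quasi-norms are equivalent. If $b\in W^{1,2}(\rn)$ is supported in $\overline B$, then
$\nabla b$ has mean zero and is a multiple of a classical atom. Hence
$$\|L^{1/2}b\|_{H_L^p(\rn)}\ls\|\nabla b\|_{H^p(\rn)}\ls|B|^{1/p-1/2}\|L^{1/2}b\|_2,$$
and Proposition \ref{nec} applies.

Conversely, assume the condition. The bound
$\|\nabla L^{-1/2}f\|_{H^p(\rn)}\ls\|f\|_{H_L^p(\rn)}$ holds for every $L$ by
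\cite[Theorem 7.4]{jy}. For the other bound, let $f\in L^2(\rn)$ and suppose that
$F\equiv\nabla L^{-1/2}f\in H^p(\rn)$. By the area integral characterization of $H^p(\rn)$
\cite{fs}, each component satisfies $\|F_i\|_{H^p_{-\Delta}(\rn)}\ls\|F\|_{H^p(\rn)}$.
Proposition \ref{molat}, for $-\Delta$ and $M=1$, gives $F_i=\sum_j\Delta\beta_{i,j}$ in
$L^2(\rn)$, where $\beta_{i,j}\in W^{2,2}(\rn)$ is supported in $\overline{B_{i,j}}$ and
$$\sum_{i,j}\big(|B_{i,j}|^{1/p-1/2}\|\Delta\beta_{i,j}\|_2\big)^p\ls\|F\|_{H^p(\rn)}^p.$$
Since $F$ is an $L^2$ limit of gradients,
$F=\sum_i\nabla\partial_i\Delta^{-1}F_i=\sum_j\sum_i\nabla\partial_i\beta_{i,j}$ in $L^2(\rn)$. The
operator $\nabla L^{-1/2}$ is bounded below on $L^2(\rn)$, so
$f=\sum_j\sum_iL^{1/2}\partial_i\beta_{i,j}$ in $L^2(\rn)$. Here
$L^{1/2}\partial_i\beta_{i,j}\in\ca_{1/2}(B_{i,j})$ and
$\|L^{1/2}\partial_i\beta_{i,j}\|_2\ls\|\Delta\beta_{i,j}\|_2$. Now \eqref{mod} gives
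$\|f\|_{H_L^p(\rn)}\ls\|F\|_{H^p(\rn)}$.
\end{proof}

\begin{rem}
By Proposition \ref{decay}(iii), Theorem \ref{riesz} contains the known range
$np_L/(n+p_L)<p\le1$. To see that it can give more, let $n\ge4$ and let $L_0$ be an operator
on $\mathbb R^3$ with $p_{L_0}>1$; see \cite{hmm}. Let $L$ be the sum of $L_0$ in the first three
variables and $-\Delta$ in the others. Then $e^{-tL}=e^{-tL_0}\otimes e^{t\Delta}$, so
$p_L\ge p_{L_0}$. A ball is contained in a product of two balls of the same radius, so
Proposition \ref{decay} gives
$$\sigma_L\ge\sigma_{L_0}+\frac{n-3}2\ge\frac n2-3\Big(1-\frac1{p_{L_0}}\Big)
>n\Big(\frac1{p_L}-\frac12\Big).$$
Moreover, $\sigma_L>(n-1)/2$. Thus the Riesz transform characterizes $H_L^1(\rn)$ for this $L$
in every dimension, although $np_L/(n+p_L)>1$ when $n$ is large.
\end{rem}

\end{document}
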